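\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times,microtype,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BW}{\mathrm{BW}}
\newcommand{\eps}{\epsilon}
\newcommand{\rsd}{\textsf{rsd}}

\title{A Short Proof of the List-Size Bound for Barnes-Wall Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grigorescu and Peikert proved that Barnes-Wall lattices have
polynomial list size at every radius bounded away from the minimum
distance. In complex dimension $N=2^n$, where the squared minimum
distance is $N$, they showed that a ball of squared radius $(1-\eps)N$
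holds at most $4(1/\eps)^{16n}$ lattice points. Their proof uses three
successive inductions, each of which cuts the list into several ranges
of distances.

We give a self-contained proof with one induction and no ranges. It
bounds a weighted count of lattice points in which $\eps$ does not
appear, and it yields the better bound $4(1/\eps)^{4n}$.
\end{abstract}

\section{Introduction}

A \emph{lattice} is a discrete additive subgroup of $\CC^N$. It can
serve as an error-correcting code, with Euclidean distance taking the
place of Hamming distance. Following~\cite{GP}, we measure errors by
the \emph{relative squared distance} (\rsd) $\delta(x,y)=\delta(x-y)$,
where $\delta(z)=\|z\|^2/N$ for $z\in\CC^N$. The divisor is always the
number of coordinates of $z$, so $\delta([z_0,z_1])$ is the average of
$\delta(z_0)$ and $\delta(z_1)$ when $z_0,z_1$ have equally many
coordinates.

In \emph{list decoding}, which goes back to Elias~\cite{Elias} and
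Wozencraft~\cite{Woz} for codes, one receives a word $r$ and must
report every lattice point within a prescribed \rsd{} of $r$. This can
be efficient only if there are few such points, so the first task is
to bound their number.

\paragraph{The Johnson bound.}
Suppose that distinct lattice points are at \rsd{} at least $1$. The
Euclidean Johnson bound then says that at most $1/(2\eps)$ of them are
within \rsd{} $\frac12-\eps$ of any word. Past \rsd{} $\frac12$, a
packing argument alone no longer gives polynomial bounds, and the
structure of the lattice has to be used.

\subsection{Contributions}

We revisit the theorem of Grigorescu and Peikert~\cite{GP} that
Barnes-Wall lattices~\cite{BW} have small lists at every constant
\rsd{} below $1$. Write $\G=\Z[i]$ and $\phi=1+i$.

\begin{definition}[Barnes-Wall lattice]
Set $\BW_0=\G$, and for $n\ge1$ set
\[
  \BW_n=\{[u,u+\phi v] : u,v\in\BW_{n-1}\}\subseteq\G^N,
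  \qquad N=2^n.
\]
\end{definition}

\paragraph{Combinatorial bounds.}
Write $\ell(\eta,n)$ for the maximum, over $r\in\CC^N$, of the number
of $w\in\BW_n$ with $\delta(r,w)\le\eta$. The main theorem
of~\cite{GP} (Theorem~1.2 there) states that
$\ell(1-\eps,n)\le4(1/\eps)^{16n}$ for all $n\ge0$ and $\eps>0$. Lists
are empty when $\eps>1$, so the following implies it in full.

\begin{theorem}
\label{thm:list}
If $n\ge0$ is an integer and $0<\eps\le1$, then
$\ell(1-\eps,n)\le4\cdot(1/\eps)^{4n}$.
\end{theorem}

We deduce this from one inequality that covers all radii at once.

\begin{theorem}
\label{thm:sum}
If $n\ge0$ is an integer and $r\in\CC^N$, then
\[
  \sum_{w\in\BW_n:\ \delta(r,w)<1}\bigl(1-\delta(r,w)\bigr)^{4n}\ \le\ 4.
\]
\end{theorem}

Each lattice point within \rsd{} $1-\eps$ of $r$ contributes at least
$\eps^{4n}$ to this sum, so Theorem~\ref{thm:list} follows immediately.

\paragraph{List-decoding algorithm.}
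The decoder of~\cite[Theorem~1.4]{GP} finds the list at \rsd{} $\eta$
using $O(N^2)\cdot\ell(\eta,n)^2$ operations over $\CC$. We make no
change to it. At $\eta=1-\eps$, Theorem~\ref{thm:list} lowers the bound
on its cost from $O(N^{2+32\log_2(1/\eps)})$ to
$O(N^{2+8\log_2(1/\eps)})$.

\subsection{Proof Overview and Techniques}

Call $1-\delta(r,w)$ the \emph{agreement} of $w$ with $r$. We start
with the same decomposition as~\cite{GP}, parts of which come from the
unique decoder of Micciancio and Nicolosi~\cite{MN}. At the cost of a
factor of two, we may assume that $w=[u,u+\phi v]$ agrees with
$r=[r_0,r_1]$ at least as well on the left half as on the right. We
then compare $u$ with $r_0$, and $v$ with $(r_1-u)/\phi$. Let $t,a,c$
be the resulting agreements of $w,u,v$.

The new step is the pointwise inequality
\[
  t^{p+1}\le a^p\cdot\bigl(\tfrac12c^p+(2c-1)_+\bigr),
  \qquad\text{where } x_+=\max(x,0),
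\]
which comes from convexity. Its right side is a product, so it can be
summed over $v$ and then over $u$. Induction bounds the sums of $a^p$
and $c^p$, and the usual proof of the Johnson bound shows that the sum
of $(2c-1)_+$ is at most $1$. The total is at most $24$, whereas the
induction needs $4$. Raising the exponent by three more closes the gap:
the same convexity and Johnson bounds turn $24$ into $24/8+1=4$.

\subsection{Comparison with the Original Proof}

The proof in~\cite{GP} counts points without weights. It must therefore
round the distance of $u$ to one of a few thresholds, and each
threshold calls for a list-size bound at another radius. This leads to
an induction for \rsd{} $\frac58$ with two ranges of distances, a
second for \rsd{} $\frac34$ with three ranges, and a third for \rsd{}
$1-\eps$ with three ranges that depend on $\eps$. The exponent $16$
ensures that $24^2(2/3)^{16}\le1$, and the case $\eps>\frac45$ is
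treated separately.

With weights, every $u$ is charged according to its actual distance.
No rounding takes place, so the two auxiliary inductions and all eight
ranges disappear. The facts about $\BW_n$ that we use are the same as
in~\cite{GP}, and we reprove them in Lemma~\ref{lem:basic}.

\subsection{Other Related Work}

The weighted form of the Johnson bound that we need
(Lemma~\ref{lem:johnson}) is due to Blichfeldt~\cite{Bli}. So is the
idea of replacing the indicator of a ball by a weight that decays
toward its boundary, which he used to bound the density of sphere
packings. Our contribution is to find a weight whose sum can be carried
through the Barnes-Wall recursion.

Gopalan, Klivans and Zuckerman~\cite{GKZ} had earlier used the
analogous recursion to list decode Reed-Muller codes. Corlay, Boutros,
Ciblat and Brunel~\cite{CBCB1,CBCB2} later designed Barnes-Wall list
decoders with a better dependence on the list size. They too split
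distances into ranges, and for the list size at \rsd{} $1-\eps$ they
quote~\cite{GP}. We know of no earlier proof of that bound other than
the original one. Recently, Nebe~\cite{Nebe} and Cao, Hu, Huang and
Yang~\cite{CHHY} studied which norms just above the minimum occur in
these lattices; our argument needs no such information.

\paragraph{Organization.}
Section~\ref{sec:bounds} contains the entire proof and relies on no
outside result. Section~\ref{sec:open} raises two questions.

\section{Combinatorial Bounds}
\label{sec:bounds}

Denote agreement by $\alpha(r,w)=1-\delta(r,w)$. For $r\in\CC^N$, let
$B_n(r)$ be the finite set of $w\in\BW_n$ with $\alpha(r,w)>0$.

\subsection{Helpful Lemmas}

The first lemma collects standard consequences of the definition
(see~\cite{MN,GP}).

\begin{lemma}
\label{lem:basic}
Distinct points of $\BW_n$ are at \rsd{} at least $1$. For $n\ge1$,
swapping the two halves of a vector preserves $\BW_n$, and for
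$r=[r_0,r_1]$ and $w=[u,u+\phi v]$ we have
\begin{equation}
\label{eq:split}
  \delta(r,w)=\tfrac12\delta(r_0,u)+\delta\bigl((r_1-u)/\phi,\,v\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:split} follows by averaging over the two halves,
since $|\phi|^2=2$. By induction, each $\BW_n$ is closed under
$\G$-linear combinations. So if $u,v\in\BW_{n-1}$, then
$u'=u+\phi v\in\BW_{n-1}$, and the swapped vector
$[u',u]=[u',u'+\phi(-v)]$ lies in $\BW_n$.

It remains to see that $\delta(w)\ge1$ for nonzero $w\in\BW_n$. This is
clear for $n=0$. For $n\ge1$ it follows by induction and averaging if
both halves are nonzero. Otherwise the halves are $0$ and $\pm\phi v$
with $v\ne0$, and $\delta(w)=\delta(v)\ge1$.
\end{proof}

\begin{lemma}[Johnson bound, in Blichfeldt's form]
\label{lem:johnson}
Every $r\in\CC^N$ satisfies
$\sum_{w\in\BW_n}(2\alpha(r,w)-1)_+\le1$.
\end{lemma}

\begin{proof}
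Let $w_1,\dots,w_m$ be the points that give positive terms; we may
assume $m\ge1$. With $x_j=w_j-r$,
\[
  m(m-1)\le\sum_{j,k}\delta(x_j-x_k)
  =2m\sum_j\delta(x_j)-2\,\delta\Bigl(\sum_jx_j\Bigr)
  \le2m\sum_j\delta(x_j).
\]
Dividing by $m$ gives $\sum_j(1-2\delta(x_j))\le1$, as claimed.
\end{proof}

\begin{lemma}
\label{lem:convex}
If $0\le s\le1$ and $k\ge1$, then
$s^k\le\min(s,\frac12)^k+(2s-1)_+$.
\end{lemma}

\begin{proof}
Equality holds on $[0,\frac12]$. On $[\frac12,1]$ the left side is
convex, the right side is affine, and the inequality holds at both
endpoints.
\end{proof}

\subsection{Beyond the Johnson Bound}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
We use induction on $n$. For $n=0$ the sum counts the Gaussian integers
in an open unit disc. There are at most two possible real parts and two
possible imaginary parts, so the count is at most $4$.

Now let $n\ge1$, $p=4(n-1)$ and $r=[r_0,r_1]$. Say that
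$w=[u,u+\phi v]\in B_n(r)$ \emph{leans left} if
$\alpha(r_0,u)\ge\alpha(r,w)$. For such a point put
$y_u=(r_1-u)/\phi$ and
\[
  t=\alpha(r,w),\qquad a=\alpha(r_0,u),\qquad c=\alpha(y_u,v),
  \qquad s=t/a.
\]
Then $a,s\in(0,1]$, and~\eqref{eq:split} says that
$c=as+(1-a)\cdot\frac12$. Hence $c\ge\min(s,\frac12)>0$ and
$2c-1=a(2s-1)$. By Lemma~\ref{lem:convex} and $a\le1$,
\[
  t^{p+1}=a^{p+1}s^{p+1}
  \le a^p\bigl(\min(s,\tfrac12)^{p+1}+a(2s-1)_+\bigr)
  \le a^p\bigl(\tfrac12c^p+(2c-1)_+\bigr).
\]
Since $a,c>0$, we have $u\in B_{n-1}(r_0)$ and $v\in B_{n-1}(y_u)$. So
by the inductive hypothesis and Lemma~\ref{lem:johnson}, the sum of
$\alpha(r,w)^{p+1}$ over the left-leaning points is at most
\[
  \sum_{u\in B_{n-1}(r_0)}\alpha(r_0,u)^p
  \sum_{v\in B_{n-1}(y_u)}
  \Bigl(\tfrac12\alpha(y_u,v)^p+\bigl(2\alpha(y_u,v)-1\bigr)_+\Bigr)
  \le4\cdot(2+1)=12.
\]
The agreement of $w$ is the average of the agreements of its halves.
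Thus every other point of $B_n(r)$ leans left once we swap the halves
of both $w$ and $r$, which leaves the agreement unchanged. Applying the
same bound to the word $[r_1,r_0]$, we obtain
\[
  \sum_{w\in B_n(r)}\alpha(r,w)^{p+1}\le24.
\]
Finally, Lemma~\ref{lem:convex} gives
$t^{p+4}\le\frac18t^{p+1}+(2t-1)_+$ for all $t\in[0,1]$. Since
$p+4=4n$, one more use of Lemma~\ref{lem:johnson} yields
\[
  \sum_{w\in B_n(r)}\alpha(r,w)^{4n}\le\frac{24}{8}+1=4. \qedhere
\]
\end{proof}

\section{Discussion and Open Problems}
\label{sec:open}

What is the least $\kappa$ such that
$\ell(1-\eps,n)\le(1/\eps)^{(\kappa+o(1))n}$ for each fixed
$\eps\in(0,1)$ as $n\to\infty$? Theorem~\ref{thm:list} gives
$\kappa\le4$, and the equality $\ell(\frac12,n)=4N$
of~\cite[Corollary~2.4]{GP} gives $\kappa\ge1$. In our induction,
doubling the dimension adds only one to the exponent, and the other
three serve to restore the constant. This suggests that $\kappa=1$,
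but we have not proved it.

Theorem~\ref{thm:sum} also shows that there is a distribution on
$\BW_n$ giving each $w\in B_n(r)$ probability at least
$\frac14\alpha(r,w)^{4n}$. Can such a distribution be sampled in time
polynomial in $N$, given $r$? Repeated sampling would then be a list
decoder in which only the number of repetitions and the final distance
test depend on the radius.

\begin{thebibliography}{99}

\bibitem{BW}
E.~S. Barnes and G.~E. Wall.
Some extreme forms defined in terms of Abelian groups.
\emph{J. Austral. Math. Soc.}, 1:47--63, 1959.

\bibitem{Bli}
H.~F. Blichfeldt.
The minimum value of quadratic forms, and the closest packing of spheres.
\emph{Math. Ann.}, 101:605--608, 1929.

\bibitem{CHHY}
Y.~Cao, S.~Hu, H.~Huang, and M.~Yang.
The norm spectrum of Barnes-Wall lattices below twice the minimum.
arXiv:2610.15288, 2026.

\bibitem{CBCB1}
V.~Corlay, J.~J. Boutros, P.~Ciblat, and L.~Brunel.
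On the decoding of Barnes-Wall lattices.
In \emph{ISIT}, pages 519--524, 2020. arXiv:2001.05907.

\bibitem{CBCB2}
V.~Corlay, J.~J. Boutros, P.~Ciblat, and L.~Brunel.
On the decoding of lattices constructed via a single parity check.
arXiv:2012.06894, 2020.

\bibitem{Elias}
P.~Elias.
List decoding for noisy channels.
Technical Report 335, Research Laboratory of Electronics, MIT, 1957.

\bibitem{GKZ}
P.~Gopalan, A.~R. Klivans, and D.~Zuckerman.
List-decoding Reed-Muller codes over small fields.
In \emph{STOC}, pages 265--274, 2008.

\bibitem{GP}
E.~Grigorescu and C.~Peikert.
List decoding Barnes-Wall lattices.
arXiv:1112.1994, 2011. Journal version in \emph{Computational
Complexity}, 26, 2017. Statement numbers refer to the arXiv version.

\bibitem{MN}
D.~Micciancio and A.~Nicolosi.
Efficient bounded distance decoders for Barnes-Wall lattices.
In \emph{ISIT}, 2008.

\bibitem{Nebe}
G.~Nebe.
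The second minimum of Barnes-Wall lattices.
arXiv:2603.23133, 2026.

\bibitem{Woz}
J.~M. Wozencraft.
List decoding.
\emph{Quarterly Progress Report, Research Laboratory of Electronics,
MIT}, 48:90--95, 1958.

\end{thebibliography}

\end{document}
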